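\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathrm N}\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aff}{Aff}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\diag}{diag}

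\begin{document}

\title[A refined class number formula]{A refined class number formula in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $k$ a number field such that $k(\mu_p)/k$ is quadratic. We prove an explicit reciprocity law for the Rubin--Stark unit of this extension: its Hilbert symbols at $p$ are congruent to the class number of $k$ times a $p$-adic regulator. Nothing is assumed on the signature of $k$, on its Galois closure, or on the ramification of $p$. As an application, we extend the Ankeny--Artin--Chowla congruence modulo $3$ to every number field in which $3$ is unramified.
\end{abstract}

\maketitle

\section{Introduction}

The refined class number formulas of Gross \cite{G} and Darmon \cite{D} are congruences in which a regulator is formed from local reciprocity maps. Mazur and Rubin \cite{MR} and Sano \cite{Sa} conjectured a common generalization for Rubin--Stark units over any global field, and Burns, Kurihara and Sano \cite{BKS1} deduced it from the equivariant leading term conjecture. A second family of congruences relates the point $s=0$ to the point $s=1$. It begins with Kummer and with Ankeny, Artin and Chowla \cite{AAC}. For Rubin--Stark units it was formulated by Solomon \cite{So} over totally real fields, and in general in \cite{BKS2}; see also \cite{At}.

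Over number fields, the proofs that we know of such congruences start from special functions attached to the base field: partial zeta values and Hilbert modular forms when it is totally real (\cite{DR}, \cite{DK}), and cyclotomic or elliptic units. Quantum dilogarithms have recently given the algebraicity of Stark's numbers over real quadratic fields \cite{RW}. For a general field with complex places nothing of this kind is available.

In this paper we prove a congruence of the second family over base fields of every signature. Let $p$ be an odd prime and $k$ a number field of degree $n=r_1+2r_2$, and assume throughout that
$$L:=k(\mu_p)\quad\text{is quadratic over }k.$$
For $p=3$ this only means that $\sqrt{-3}\notin k$. Let $\chi$ be the character of $L/k$, and $m$ the number of $p$-power roots of unity in $L$. Then $\Gal(L/k)$ acts on $\mu_m$ by inversion. Let $\cO$, $h$, $w$ be the ring of integers, the class number and the number of roots of unity of $k$. Put $\cO_p=\cO\otimes\Z_p$ and $r=r_1+r_2-1$. Let $E$ be the group of units of $L$ of norm $1$ over $k$; it has rank $r_2$.

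Order the infinite places $v_1,\dots,v_{r+1}$ of $k$, the complex ones first, and choose $\sigma_j:L\to\C$ above $v_j$ for $j\le r_2$. This orients $k\otimes\R=\C^{r_2}\times\R^{r_1}$. We fix
\begin{itemize}
\item a positively oriented $\Z$-basis $\omega_1,\dots,\omega_n$ of $\cO$, with respect to which we take determinants of $n$ elements of $k\otimes\Q_p$;
\item a basis $u_1,\dots,u_r$ of $\cO^\times$ modulo torsion with $\det(\log|u_i|_{v_j})_{i,j\le r}>0$;
\item a basis $\eta_1,\dots,\eta_{r_2}$ of $E$ modulo torsion with $R_E:=\det(\log|\sigma_j\eta_i|^2)>0$;
\item a generator $\zeta$ of $\mu_m$. We write $\sigma_j\zeta=e^{2\pi i a_j/m}$ and $a=\prod_ja_j$.
\end{itemize}
For $x\in\cO_p^\times$ and $\eta\in E$, let $\zeta^{[x,\eta]}$ be the product of the $m$-th Hilbert symbols $(x,\eta)$ at the primes of $L$ above $p$. Finally, with $L^*(0,\chi)$ the leading term at $s=0$, put
$$\mathcal L=\prod_{\fp\mid p}(1-\chi(\fp))\cdot\frac{L^*(0,\chi)}{R_E},\qquad
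\mathcal E=\prod_{\fp\mid p}\Bigl(1-\frac1{\N\fp}\Bigr).$$
We have $m\mathcal L\in\Z_{(p)}$ (Lemma \ref{cnf}). Up to a sign and a power of $2$, the element $\mathcal L\,\eta_1\wedge\dots\wedge\eta_{r_2}$ is the $\chi$-part of the unsmoothed Rubin--Stark unit of $L/k$, for the set of places dividing $p\infty$.

\begin{theorem}\label{main}
There is a sign $\epsilon$, depending only on $(r_1,r_2)$, such that for all $x_1,\dots,x_{r_2}\in\cO_p^\times$ of norm $1$ over $\Q_p$ we have
\begin{multline*}
\frac{2^{r_1+r_2}h}{w}\,\mathcal E\,\det\Bigl(\log u_1,\dots,\log u_r,\log x_1,\dots,\log x_{r_2},\frac1n\Bigr)\\
\equiv\ \epsilon\,\mathcal L\,a\,\det([x_i,\eta_j])\pmod{\Z_p}.
\end{multline*}
\end{theorem}

The right hand side lies in $m^{-1}\Z_p/\Z_p$, so this is a congruence modulo $m$ once denominators are cleared. When $r_2=0$, the left hand side is the residue of the $p$-adic zeta function, by Colmez \cite{Co}, and the theorem follows from the congruences of Deligne and Ribet \cite{DR}. When $r_2>0$, the left hand side is the residue of $\zeta_k(s)$ at $s=1$ with its archimedean period replaced by a $p$-adic one, and we know of no earlier proof for general $k$. We deduce the theorem from a stronger one, Theorem \ref{tame}, in which $\det([x_i,\eta_j])$ is replaced by a tame regulator of the kind used by Gross and Darmon.

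We should be clear about what is not proved. We obtain neither Stark's conjecture nor the conjecture of \cite{MR}, \cite{Sa} in any new case. Our characters are at most quadratic, so the Stark elements exist by the class number formula. What is new is the congruence between the elements attached to two different characters.

The idea of the proof is as follows. The group $\SL_2(k)$ acts on a product $X$ of hyperbolic planes and $3$-spaces, of dimension $2n-r_2$. The $p$-adic Euler class of $\cO_p^2$ has degree $2n$, so $r_2$ dimensions are missing. We supply them by the trees of $r_2$ primes $\fq$ with $\N\fq\equiv-1$ modulo a large power $M$ of $p$, since such a tree is a cycle modulo $M$. In the quotient by an $S$-arithmetic group, the cusps are then homologous to the links of the elliptic points. A secondary Euler class takes the left hand side as its value on the cusps, and the right hand side as its value on the links.

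The comparison of cusps with elliptic points goes back to Hirzebruch \cite{H}, and the control of denominators by torsion elements to Brown \cite{Br}. That the Euler class of an integral bundle is torsion is due to Sullivan \cite{Su}. The version with coefficients in measures is the class behind the topological polylogarithm \cite{BKL}, and its $p$-adic nature is in the spirit of Clausen's work \cite{Cl}.

In \S\ref{alg} we construct the secondary class and compute it locally. In \S\ref{rec} we prove Theorems \ref{tame} and \ref{main}. In \S\ref{appl} we give the application to relative class numbers.

\begin{notation}
We write $\N$ for the absolute norm of an ideal and for the norm from $k\otimes\Q_p$ to $\Q_p$. The logarithm of an element of $\cO_p^\times$ is the $p$-adic one. Cohomology of profinite groups is continuous, and their homology with finite coefficients is its dual. The symbol $\doteq$ denotes equality up to a sign that depends only on $(r_1,r_2)$.
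\end{notation}

\section{Algebra}\label{alg}

\subsection{The Euler class}
Let $P$ be a free $\Z_p$-module of rank $d$, and $\Lambda(P)=\Z_p[[P]]$ the module of measures on $P$. The group $\Aff(P)=P\rtimes\GL(P)$ acts on $\Lambda(P)$ and on $\det P=\bigwedge^dP$. By the Koszul complex, $H^i(P,\Lambda(P)\otimes\det P)$ vanishes for $i\ne d$, and for $i=d$ the total mass identifies it with
$$H^d(P,\det P)=\mathrm{End}(\det P)=\Z_p.$$
Hence, for every closed subgroup $G$ of $\Aff(P)$ containing $P$, restriction to $P$ gives $H^d(G,\Lambda(P)\otimes\det P)=\Z_p$. Let $u_P$ be the class corresponding to $1$.

Now let $G$ be any group with a homomorphism to $\Aff(P)$, and let $Y\subset P$ be compact, open and $G$-stable. Pulling back $u_P$ and taking the mass of $Y$, we get
$$e_P(Y)\in H^d(G,\det P),$$
which is additive in $Y$. We put $e_P=e_P(P)$.

\begin{lemma}\label{ball}
Suppose $Y=x+P'$ with $P'$ an open subgroup of $P$. Let $G$ act on $P'$ through the translation $P'\simeq Y$, and let $j:\det P'\simeq\det P$ be the inclusion divided by $[P:P']$. Then $e_P(Y)=j(e_{P'})$.
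\end{lemma}

\begin{proof}
We may take for $G$ the stabilizer of $Y$. It suffices to show that the component of $u_P$ in $\Lambda(Y)$ is $j(u_{P'})$, and this can be tested by restricting to $P'$ and taking the mass. Let $\xi\in H^d(P',\det P)$ be the class so obtained. The $P$-module $\Lambda(P)$ is induced from $\Lambda(Y)$, so by Shapiro's lemma the corestriction of $\xi$ is $1\in H^d(P,\det P)$. Corestriction is injective in this degree, and its composite with restriction is $[P:P']$. Hence $\xi=j$.
\end{proof}

\begin{lemma}\label{real}
Let a finite group $\mu$ act linearly on $P_0\simeq\Z^d$, and put $P=P_0\otimes\Z_p$. Up to a sign depending only on $d$, the class $e_P\in H^d(\mu,\det P)$ is the image of the Euler class of $P_0\otimes\R$ in $H^d(\mu,\det P_0)$.
\end{lemma}

\begin{proof}
The same construction gives a generator of $H^d(P_0\rtimes\mu,\Z[P_0]\otimes\det P_0)$, compatible with $u_P$. This group is the equivariant cohomology of the contractible space $P_0\otimes\R$. It is generated by the Thom class of the submanifold $P_0$, each point $y$ being weighted by $[y]$. The restriction of this Thom class to the origin is the Euler class.
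\end{proof}

\subsection{Triangular groups}
From now on $P=\cO_p^2$, with standard basis $f_1,f_2$. We trivialize $\det P$ by
$$\delta=\omega_1f_1\wedge\dots\wedge\omega_nf_1\wedge\omega_1f_2\wedge\dots\wedge\omega_nf_2.$$
Let $m'$ be the largest power of $p$ such that $\N(t)^2\equiv1\pmod{m'}$ for all $t\in\cO_p^\times$. Ideals prime to $p$ have norm $\pm1$ modulo $m$, because $\Gal(L/k)$ acts on $\mu_m$ by $\pm1$. Hence $m\mid m'$.

For a fractional ideal $\fb$, choose a generator $y$ of $\fb\otimes\Z_p$ and put
$$\theta(\fb)=(\N(y)/\N\fb)^2\in(\Z/m')^\times.$$
This is a character of the class group of $k$. Its values are $\equiv1\pmod m$, since every class contains an ideal prime to $p$.

Let $g_i=\diag(s_i,t_i)$ for $1\le i\le n$, where $s_i,t_i$ lie in the maximal pro-$p$ subgroup of $\cO_p^\times$. The group $H=\cO_p\rtimes\Z_p^n$ acts on $P$, with $b\in\cO_p$ acting by $(x_1,x_2)\mapsto(x_1+bx_2,x_2)$ and the basis of $\Z_p^n$ by the $g_i$. All $s_i,t_i$ have norm $1$ modulo $m'$. So $H$ acts trivially on $\det P/m'$, and the ordered generators $\omega_1,\dots,\omega_n,g_1,\dots,g_n$ define a fundamental class $[H]\in H_{2n}(H,\Z/m')$.

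\begin{proposition}\label{tri}
Put $\Delta=\det(\log t_1,\dots,\log t_n)$. Then $\mathcal E\Delta\in\Z_p$, and
$$\prod_{\fp\mid p}(1-\theta(\fp)\N\fp)\cdot\langle e_P,[H]\rangle\doteq\mathcal E\Delta\quad\text{in }\Z/m'.$$
\end{proposition}

\begin{proof}
Write $I(Y)=\langle e_P(Y),[H]\rangle$. Let $\ff$ be an ideal dividing a power of $p$, with $\ff\otimes\Z_p=y\cO_p$. We identify $P$ with $\cO_p\times y\cO_p$ by $(x_1,x_2)\mapsto(x_1,yx_2)$. In these coordinates the map $j$ of Lemma \ref{ball} is multiplication by $\N(y)/\N\ff$. The group $H$ acts through its endomorphism $b\mapsto yb$, $g_i\mapsto g_i$, which multiplies $[H]$ by $\N(y)$. Hence
$$I(\cO_p\times y\cO_p)=\theta(\ff)\,\N\ff\cdot I(P).$$
By inclusion and exclusion, the left hand side of the proposition is $I(Y)$ with $Y=\cO_p\times\cO_p^\times$.

The class $e_P(Y)$ modulo $m'$ is inflated from a finite quotient of the upper triangular group. So $I(Y)$ is a locally constant function of the $g_i$, and we may assume $\Delta\ne0$. Then $H$ acts freely on $Y$, and the orbit map at $x=(x_1,x_2)$ has Jacobian $J(x)=\N(x_2)^2\Delta$. Every orbit is open, of volume $|\Delta|_p$. As $Y$ has volume $\mathcal E$, there are $\mathcal E/|\Delta|_p$ orbits. It remains to show that
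\begin{equation}\label{orbit}
I(Hx)\doteq J(x)\,|J(x)|_p,
\end{equation}
for the right hand side is a unit congruent to $\Delta|\Delta|_p$ modulo $m'$.

Put $H_l=p^l\cO_p\rtimes p^l\Z_p^n$. By Shapiro's lemma $e_P(Hx)$ is the corestriction of $e_P(H_lx)$. Therefore $I(Hx)=\langle e_P(H_lx),[H_l]\rangle$, where $[H_l]$ is defined by the $p^l$-th powers of the generators. For large $l$ we have $H_lx=x+P'$, where the lattice $P'$ has as a basis $p^l$ times the tangent vectors of the generators at $x$. The linear part of the action on $P'$ tends to $1$ as $l\to\infty$. The translation part, taken modulo $m'$, is a homomorphism sending the generators of $H_l$ to that basis.

On the translations, $e_{P'}$ is the class $1\in H^{2n}(P',\det P')$. By continuity of cohomology, the same holds modulo $m'$ on the subgroup of $\Aff(P')$ whose linear parts are sufficiently close to $1$: there $e_{P'}$ is the cup product of the $2n$ coordinates of the translation part, times the wedge of the basis. How close is needed depends only on $n$ and $m'$. So $\langle e_{P'},[H_l]\rangle$ is the wedge of the basis of $P'$, up to a universal sign. The map $j$ sends this wedge to $J(x)|J(x)|_p\,\delta$, and Lemma \ref{ball} gives \eqref{orbit}.
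\end{proof}

\subsection{A secondary class}
Fix $t$ in the pro-$p$ part of $\cO_p^\times$ such that $\nu:=\N(t)^2-1$ generates $m'\Z_p$. Let $G=\SL_2(\cO_p)$, and let $G\times\Z$ act on $P$, with $1\in\Z$ acting as the scalar $t$. The cohomology of $G\times\Z$ with coefficients in $\det P$ is computed by the cone of multiplication by $\nu$ on $C^\bullet(G,\Z_p)$. So $e_P$ is represented by a pair $(e,\alpha)$, where $e$ represents $e_P|_G$ and $d\alpha\doteq\nu e$. In particular $\alpha$ is a cocycle modulo $m'$. We define
$$c:H_{2n-1}(G,\Z/m')\longrightarrow\Q_p/\Z_p,\qquad
c(z)=\nu^{-1}\langle\alpha,z\rangle\doteq\nu^{-1}\langle e_P,z\times[\Z]\rangle .$$

\begin{proposition}\label{local}
\textup{(i)} Let $\mu\subset G$ be a cyclic $p$-group. Let it act freely and linearly on an oriented sphere $S^{2n-1}$, with Euler class $e_S\in H^{2n}(\mu,\Z)$. If $e_P|_\mu=\kappa\,e_S$, then $c([S^{2n-1}/\mu])\doteq\kappa/|\mu|$.

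\textup{(ii)} There is a power $M$ of $p$, depending only on $k$ and $p$, with the following property. Let $y_1,\dots,y_{n-1}\in\cO_p^\times$ satisfy $\N(y_i)^2\equiv1\pmod M$. Let $z(y)\in H_{2n-1}(G,\Z/m')$ be the fundamental class defined by the unipotent group $\cO_p$ and the matrices $\diag(y_i,y_i^{-1})$. Then
$$\prod_{\fp\mid p}(1-\theta(\fp)\N\fp)\cdot c(z(y))\doteq\tfrac12\,\mathcal E\det\Bigl(\log y_1,\dots,\log y_{n-1},\frac1n\Bigr).$$
\end{proposition}

\begin{proof}
(i) The class $\alpha/\nu\in H^{2n-1}(\mu,\Q_p/\Z_p)$ has Bockstein $\doteq\kappa e_S$. The class with Bockstein $e_S$ takes the value $\doteq1/|\mu|$ on the lens space.

(ii) Raising the $y_i$ to a power prime to $p$, we may assume that they lie in the pro-$p$ part. We apply Proposition \ref{tri} to the matrices $\diag(y_i,y_i^{-1})$ and the scalar $t$. It shows that the left hand side is
$$\doteq\nu^{-1}\mathcal E\det(\log y_1,\dots,\log y_{n-1},\log t).$$
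All logarithms lie in a fixed lattice, and $\Tr\log y_i\equiv0\pmod M$. A determinant of $n$ vectors of trace zero vanishes. So for $M$ large we may replace $\log t$ by $n^{-1}\log\N(t)$, which has the same trace, without changing the value in $\Q_p/\Z_p$. That value is killed by $m'$, and $\nu^{-1}\log\N(t)\equiv\frac12\pmod{m'}$.
\end{proof}

\section{The reciprocity law}\label{rec}

\subsection{Notation}
Fix $M$ as in Proposition \ref{local}, divisible by $mm'$. Let $\cQ$ be the set of primes $\fq$ of $k$ with $\N\fq\equiv-1\pmod M$. The cyclotomic character of $k$ has image $\pm(1+m\Z_p)$, so $\cQ$ has positive density. Every $\fq\in\cQ$ is inert in $L$. We define $\psi_\fq:E\to\Z/m$ by
$$\eta^{(\N\fq+1)/m}\equiv\zeta^{\psi_\fq(\eta)}\pmod{\fq\cO_L}.$$
It vanishes on the torsion of $E$, because $m^2\mid M$. We also put $\ell(\fq)=h^{-1}\log\pi$, where $\fq^h=(\pi)$. This is well defined modulo the $\Q$-span of the $\log u_i$.

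\begin{theorem}\label{tame}
For all $\fq_1,\dots,\fq_{r_2}\in\cQ$, we have in $\Q_p/\Z_p$
$$\frac{2^{r_1}h}{w}\,\mathcal E\det\Bigl(\log u_1,\dots,\log u_r,\ell(\fq_1),\dots,\ell(\fq_{r_2}),\frac1n\Bigr)
\doteq\mathcal L\,a\,\det(\psi_{\fq_i}(\eta_j)).$$
\end{theorem}

Both sides vanish if two of the primes coincide. So we assume that $W=\{\fq_1,\dots,\fq_{r_2}\}$ has $r_2$ elements. Let $\cO_W$ and $\cO_{L,W}$ be the rings of $W$-integers of $k$ and $L$, with class numbers $h_W$ and $h_{L,W}$. Since $W$ is inert, $E$ is also the group of elements of norm $1$ in $\cO_{L,W}^\times$. Let $w_E$ be the order of its torsion subgroup; the $p$-part of $w_E$ is $m$.

\begin{lemma}\label{cnf}
For any finite set $W$ of primes inert in $L$,
$$2^{|W|}\,\frac{L^*(0,\chi)}{R_E}=\frac{h_{L,W}}{h_W}\cdot\frac{[\cO_W^\times:\N_{L/k}\cO_{L,W}^\times]}{w_E}.$$
In particular $m\mathcal L\in\Z_{(p)}$.
\end{lemma}

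\begin{proof}
The number $2^{|W|}L^*(0,\chi)$ is the ratio of the leading terms of the $W$-truncated zeta functions of $L$ and $k$. We apply the class number formula to both. The logarithmic embeddings are compatible with the norm on units and the push-forward on divisors of degree zero supported on $W\cup\infty$. The push-forward is surjective, and its kernel has as a basis the differences of the two places above each complex place. So the quotient of regulator by torsion for $L$ is the same quotient for $k$, times $R_E/w_E$, times the index of the norms. For the last assertion take $W=\emptyset$, and note that $h$ divides $2h_L$.
\end{proof}

\subsection{A cycle modulo $M$}
Let $X$ be the product of $r_2$ hyperbolic $3$-spaces and $r_1$ hyperbolic planes on which $\SL_2(k\otimes\R)$ acts. Let $\overline X$ be its Borel--Serre partial compactification. This is a manifold with one boundary component $X_\xi$ for each $\xi\in\mathbb P^1(k)$. Let $T$ be the product of the Bruhat--Tits trees $T_\fq$ for $\fq\in W$. The group $\Gamma=\SL_2(\cO_W)\subset G$ acts properly and cocompactly on $\overline X\times T$ (\cite[\S6]{BS}), and this space has dimension $2n$.

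Call a vertex of $T_\fq$ even if it is at even distance from the standard lattice. Let $z_\fq$ be the sum of all edges of $T_\fq$, each oriented from its even to its odd end. This chain is invariant under $\SL_2(k)$. Every vertex lies on $\N\fq+1$ edges, so $z_\fq$ is a cycle modulo $M$.

To simplify the stabilizers, choose $\fl\in\cQ\setminus W$ odd and unramified over $\Q$. Then reduction modulo $\fl$ is injective on finite subgroups of $\Gamma$. Let $\Omega$ be the quotient of $\SL_2(\cO/\fl)$ by a Sylow $p$-subgroup. The Sylow $p$-subgroups are cyclic, meet pairwise trivially, and have normalizers of order $2(\N\fl+1)$. The whole group has order $\N\fl(\N\fl-1)(\N\fl+1)$. Hence, for every subgroup $\gamma\subset\Gamma$ of order $p$,
\begin{equation}\label{omega}
|\Omega^\gamma|\equiv|\Omega|\pmod M,\qquad p\nmid|\Omega|.
\end{equation}

We consider the $\Gamma$-invariant chain
$$Z=[\overline X]\times\prod_{\fq\in W}z_\fq\times[\Omega]\quad\text{on}\quad\overline X\times T\times\Omega.$$
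All stabilizers on this space are cyclic $p$-groups. So the set where $\Gamma$ does not act freely is the disjoint union of the fixed sets of the subgroups $\gamma$ of order $p$.

Such a $\gamma$ generates a field isomorphic to $L$, so it fixes no point of $\partial\overline X$. In $X$ it fixes a product $X^\gamma\simeq\R^{r_2}$ of axes and points. In $T_\fq$ it fixes exactly one vertex $x_\fq$, because it generates the ring of integers of the unramified quadratic extension of $k_\fq$.

Remove a small invariant neighbourhood of the fixed sets, made of the products of a tube around $X^\gamma$, small stars around the $x_\fq$, and $\Omega^\gamma$. What is left of $Z$ descends to a finite chain on the quotient of a free $\Gamma$-space. Its boundary modulo $M$ is $Z_{\rm cusp}-Z_{\rm ell}$, where $Z_{\rm cusp}$ comes from $\partial\overline X$ and $Z_{\rm ell}$ is the boundary of the part removed. Thus these two cycles have the same class in $H_{2n-1}(\Gamma,\Z/M)$, and
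\begin{equation}\label{stokes}
c(Z_{\rm cusp})=c(Z_{\rm ell}).
\end{equation}

\subsection{The cusps}
\begin{proposition}\label{cusp}
We have
\begin{multline*}
\prod_{\fp\mid p}(1-\N\fp)\cdot c(Z_{\rm cusp})\\
\doteq\frac{|\Omega|\,h}{2w}\,\mathcal E\det\Bigl(\log u_1,\dots,\log u_r,\ell(\fq_1),\dots,\ell(\fq_{r_2}),\frac1n\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
The orbits of $\Gamma$ on $\mathbb P^1(k)$ correspond to $\Pic\cO_W$. Represent a class by an ideal $\fa$ of $\cO$ prime to $p$ and $W$. The corresponding cusp is $g\infty$, where $g\in\SL_2(k)$ maps $\fa\cO_W\oplus\fa^{-1}\cO_W$ onto $\cO_W^2$. Then $g\in G$, so conjugation by $g$ does not change $c$. It also preserves $[\overline X]\times\prod z_\fq$. We may therefore work at $\infty$, with the group
$$B=\fb\rtimes\cO_W^\times,\qquad\fb=\fa^2\cO_W,$$
where a $W$-unit $y$ stands for $\diag(y,y^{-1})$.

We have $X_\infty=(k\otimes\R)\times\R^r$. Together with the height functions of the trees at the end $\infty$, this gives a map
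$$\rho:X_\infty\times T\longrightarrow\R^r\times\R^W.$$
The $W$-units act on the target through a lattice of translations. Choose $W$-units $y_1,\dots,y_{n-1}$ giving a positively oriented basis of this lattice. Let $A$ be the group they generate, and put $B'=\fb\rtimes A$. This group is torsion-free, of index $w$ in $B$, and $p\nmid w$. So the cusp contributes $|\Omega|/w$ times the class $z'$ of $[X_\infty]\times\prod z_\fq$ modulo $B'$.

The group $\fb$ is a union of lattices with successive indices prime to $p$. Hence
$$H_{2n-1}(B',\Z/M)=H_{n-1}(A,H_n(\fb,\Z/M))\simeq\Z/M,$$
and $z'$ is determined by a generic fibre of $\rho$. Such a fibre is the product of $k\otimes\R$ with the set of tuples of edges at given heights. The group $\fb$ permutes these tuples transitively. With a suitable indexing of the heights by $(i_\fq)\in\Z^W$, the stabilizer of one of them is $\fa^2\prod\fq^{i_\fq}$.

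The fundamental class of this lattice is $\prod\N\fq^{i_\fq}\equiv(-1)^{\sum i_\fq}$ times that of $\fa^2$. The orientation of the edges relative to the height functions alternates by the same sign. So $z'\doteq[\fa^2]\times[A]$. Its image in the homology of $G$ is $\doteq\N\fa^2\,z(y)=\theta(\fa)^{-1}z(y)$.

The character $\theta$ is trivial on $W$. Put $\Theta=\sum_{\fa\in\Pic\cO_W}\theta(\fa)^{-1}$. Then $\theta(\fp)\Theta=\Theta$ for every $\fp$. Also $\Theta\equiv h_W\pmod{m'}$, since the elements of a $p$-subgroup of $(\Z/m')^\times$ add up to its order. Proposition \ref{local}(ii) now gives
$$\prod_{\fp\mid p}(1-\N\fp)\cdot c(Z_{\rm cusp})\doteq\frac{|\Omega|\,h_W}{2w}\,\mathcal E\det\Bigl(\log y_1,\dots,\log y_{n-1},\frac1n\Bigr).$$
Finally, the $u_i$ together with generators of the $\fq_j^h$ span a sublattice of index $h^{r_2-1}h_W$. Their orientation depends only on $(r_1,r_2)$. The proposition follows.
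\end{proof}

\subsection{The elliptic points}
Each subgroup $\gamma\subset\Gamma$ of order $p$ is $\iota(\mu_p)$ for exactly two $k$-algebra embeddings $\iota:L\to M_2(k)$. For such an $\iota$ put $\cR=\iota^{-1}(M_2(\cO_W))$. The centralizer of $\iota$ in $\Gamma$ is $\iota(C)$, where $C=E\cap\cR$. Let $Z_\iota$ be the boundary of the part of $Z$ removed around the fixed set of $\gamma$, taken modulo $C$. Then
\begin{equation}\label{half}
c(Z_{\rm ell})=\frac12\sum_\iota c(Z_\iota),
\end{equation}
where $\iota$ runs over the embeddings with $\iota(\mu_p)\subset\Gamma$, up to conjugation by $\Gamma$.

\begin{lemma}\label{link}
Put $\Psi=a\det(\psi_{\fq_i}(\eta_j))\in\Z/m$. Then
$$c(Z_\iota)\doteq\frac{|\Omega|}{2^{r_1+r_2}}\cdot\frac{[E:C]}{w_E}\,\Psi.$$
\end{lemma}

\begin{proof}
Let $\mu$ be the $p$-torsion subgroup of $C$. All points of $\Omega^\gamma$ have the same stabilizer $C'$ in $C$. It has index prime to $p$, and $C'=\mu\times\langle\eta_1',\dots,\eta_{r_2}'\rangle$, where we orient the $\eta_j'$ like the $\eta_j$. Thus $Z_\iota$ is $|\Omega^\gamma|/[C:C']$ times the cycle $z$ obtained from one point of $\Omega^\gamma$ modulo $C'$.

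\emph{The class of $z$.} The edges at $x_\fq$ form a torsor under the cyclic group $(\cO_L/\fq)^\times/(\cO/\fq)^\times$, of order $n_\fq=\N\fq+1$. We embed the star at $x_\fq$ in a disc $D_\fq\subset\C$ as the set where $z^{n_\fq}\ge0$. Then $C$ acts on $D_\fq$ by rotations through $2\pi\varphi_\fq/n_\fq$, for a homomorphism $\varphi_\fq:C\to\Z/n_\fq$. This extends to the reduction of all of $E$ modulo $\fq$.

The star, oriented outwards, is equivariantly Poincar\'e dual to $\varphi_\fq$ modulo $n_\fq$, up to a universal sign. Indeed, for the cyclic group of order $n_\fq$ this can be tested on $\partial D_\fq$, where it is clear. Put $i_\fq=0$ if $x_\fq$ is even and $i_\fq=1$ if it is odd. The chain $z_\fq$ gives the star the sign $(-1)^{i_\fq}$.

Let $S$ be the boundary of the product of the tube around $X^\gamma$ with the discs $D_\fq$. The manifold $S/C'$ fibres over the torus $X^\gamma/C'$, with fibre a lens space $S^{2n-1}/\mu$. By the above,
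$$z\doteq(-1)^{\sum i_\fq}\,[S/C']\cap\prod_\fq\varphi_\fq.$$
Each $\varphi_\fq$ vanishes on $\mu$ modulo $m'$, since $mm'\mid n_\fq$. So $\prod\varphi_\fq$ modulo $m'$ comes from the base torus, and
\begin{equation}\label{zclass}
z\doteq(-1)^{\sum i_\fq}\det(\varphi_{\fq_i}(\eta_j'))\,[S^{2n-1}/\mu]\quad\text{in }H_{2n-1}(C',\Z/m').
\end{equation}
Let $\zeta$ act on $D_\fq$ by the rotation through $2\pi b_\fq/m$. Then $b_\fq$ is prime to $p$. Evaluating on a generator of the norm-one subgroup of $(\cO_L/\fq)^\times$, we see that
\begin{equation}\label{phipsi}
\varphi_\fq\equiv b_\fq\psi_\fq\pmod m.
\end{equation}

\emph{The Euler classes.} Let $Y\in H^2(\mu,\Z)$ be the first Chern class of the character $\zeta^{m/|\mu|}\mapsto e^{2\pi i/|\mu|}$. We compare the contributions to the Euler classes of $(k\otimes\R)^2$ and of the sphere $S^{2n-1}$.
\begin{itemize}
\item At the complex place $v_j$, the embedding $\iota$ is conjugate in $\SL_2(\C)$ to the one sending $\eta\in E$ to $\diag(\sigma_j\eta,\sigma_j\eta^{-1})$. The representation $\C^2$ contributes $-a_j^2Y^2$. The plane normal to the axis, the axis being oriented by $\log|\sigma_j|$, contributes $\doteq2a_jY$.
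\item At a real place, $\R^2$ contributes $bY$ for some $b$ prime to $p$, and the tangent plane at the fixed point contributes $\doteq2bY$.
\item The disc $D_\fq$ contributes $b_\fq Y$ to the sphere.
\end{itemize}
Let $P_0\subset k^2$ be an $\cO$-lattice that equals $\cO^2$ outside $W$ and represents $x_\fq$ at each $\fq\in W$. It is stable under $\mu$, and $P_0\otimes\Z_p=P$. The positive generator of $\det_\Z P_0$ is congruent to $(-1)^{\sum i_\fq}\delta$ modulo $M$, because $\N\fq\equiv-1$. By Lemma \ref{real},
$$e_P|_\mu=\kappa\,e_S\quad\text{with}\quad\kappa\doteq\frac{(-1)^{\sum i_\fq}\,a}{2^{r_1+r_2}\prod_\fq b_\fq}.$$

We combine this with \eqref{zclass}, \eqref{phipsi} and Proposition \ref{local}(i). The signs $(-1)^{i_\fq}$ and the units $b_\fq$ cancel, and
$$c(z)\doteq\frac{a\det(\psi_{\fq_i}(\eta_j'))}{2^{r_1+r_2}\,|\mu|}.$$
The $\eta_j'$ span a subgroup of index $[E:C']\,|\mu|/w_E$ in $E$ modulo torsion. So $c(z)\doteq2^{-r_1-r_2}[E:C']\Psi/w_E$, and the lemma follows from \eqref{omega}.
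\end{proof}

\begin{proposition}\label{ell}
We have $\displaystyle\prod_{\fp\mid p}(1-\N\fp)\cdot c(Z_{\rm ell})\doteq\frac{|\Omega|}{2^{r_1+1}}\,\mathcal L\,\Psi$.
\end{proposition}

\begin{proof}
Every $\cO_W$-order of $L$ has the form $\cR_\ff=\cO_W+\ff\cO_{L,W}$. If it contains $\mu_p$, then $\ff$ divides a power of $p$. Conjugacy classes of embeddings $\iota$ with order $\cR=\cR_\ff$ correspond to isomorphism classes of pairs consisting of an invertible $\cR$-module $I$ and a trivialization of $\bigwedge^2_{\cO_W}I$.

The norm $\Pic\cO_{L,W}\to\Pic\cO_W$ is surjective by class field theory, since either $W$ contains an inert prime or a real place ramifies in $L$. So the norm from $\Pic\cR$ is surjective too, and the number of pairs is
$$n_\ff=\frac{|\Pic\cR|}{h_W}\,[\cO_W^\times:\N_{L/k}\cR^\times].$$
We use the standard formulas
$$|\Pic\cR|\,[\cO_{L,W}^\times:\cR^\times]=h_{L,W}\,\N\ff\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\N\fp}\Bigr),$$
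$$[\cO_{L,W}^\times:\cR^\times]=[E:E\cap\cR]\,[\N_{L/k}\cO_{L,W}^\times:\N_{L/k}\cR^\times].$$
Together with Lemma \ref{cnf}, they give
\begin{equation}\label{mass}
\frac{n_\ff\,[E:E\cap\cR_\ff]}{w_E}=2^{r_2}\frac{L^*(0,\chi)}{R_E}\,\N\ff\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\N\fp}\Bigr).
\end{equation}
If $\mu_p\not\subset\cR_\ff$, then $m$ divides $[E:E\cap\cR_\ff]$, and \eqref{mass} lies in $\Z_p$. So, modulo $\Z_p$, we may sum over all $\ff$ dividing a power of $p$. This sum converges $p$-adically, and
$$\sum_\ff\N\ff\prod_{\fp\mid\ff}\Bigl(1-\frac{\chi(\fp)}{\N\fp}\Bigr)
=\prod_{\fp\mid p}\Bigl(1+\frac{\N\fp-\chi(\fp)}{1-\N\fp}\Bigr)=\prod_{\fp\mid p}\frac{1-\chi(\fp)}{1-\N\fp}.$$
The proposition follows from \eqref{half} and Lemma \ref{link}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{tame}]
We insert Propositions \ref{cusp} and \ref{ell} in \eqref{stokes}, and multiply by the $p$-adic unit $2^{r_1+1}/|\Omega|$.
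\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We extend $\ell$ and $\psi$ linearly to divisors supported on $\cQ$. Both sides of Theorem \ref{tame} are multilinear, so it holds for any $r_2$ such divisors.

Let $\pi\in k^\times$ have divisor $D$ supported on $\cQ$. Then $\ell(D)=\log\pi$ modulo the span of the $\log u_i$. For $\eta\in E$, the Hilbert symbol $(\pi,\eta)$ is trivial outside $p$ and $D$. At $\fq\cO_L$ it is the tame symbol, whose exponent is $(\N\fq^2-1)/m$. Since $\N\fq-1\equiv-2\pmod m$, Hilbert reciprocity gives
$$[\pi,\eta]\doteq2\sum_\fq\ord_\fq(\pi)\,\psi_\fq(\eta)=2\psi_D(\eta).$$
This proves the theorem when each $x_i$ is replaced by such an element $\pi$.

Both sides are continuous in the $x_i$, so it remains to approximate an element $x\in\cO_p^\times$ of norm $1$. Let $M_1$ be any power of $p$ divisible by $M$. Choose $\fq'\in\cQ$ and a totally positive $\pi_0\equiv x\pmod{M_1}$. Choose a prime $\fq$ in the narrow ray class of $\pi_0\fq'$ modulo $M_1$. Then $\N\fq\equiv\N\fq'\pmod M$, so $\fq\in\cQ$. Moreover $\fq/\fq'=(\pi)$ with $\pi\equiv x\pmod{M_1}$.
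\end{proof}

\section{An application}\label{appl}

\subsection{Relative class numbers}
The right hand side of Theorem \ref{tame} vanishes if a prime above $p$ splits in $L$, or if $m$ divides $h_L/h$. The theorem then asserts only an integrality. The next proposition shows that in all other cases it is a congruence between non-zero classes, for suitable primes.

\begin{proposition}\label{choice}
The primes $\fq_i\in\cQ$ can be chosen so that $\det(\psi_{\fq_i}(\eta_j))$ is a unit.
\end{proposition}

\begin{proof}
Put $F=L(\mu_M)$ and $F'=F(\eta_1^{1/p},\dots,\eta_{r_2}^{1/p})$. The elements $\zeta,\eta_1,\dots,\eta_{r_2}$ are independent in $L^\times/L^{\times p}$, and the kernel of the map to $F^\times/F^{\times p}$ is generated by $\zeta$. So $\Gal(F'/F)\simeq(\Z/p)^{r_2}$.

Let $\tau\in\Gal(F'/k)$ act on $\mu_M$ by inversion. It also inverts the $\eta_j$, so it commutes with $\Gal(F'/F)$. Hence, as $g$ runs over $\Gal(F'/F)$, so does $(\tau g)^2$. A prime $\fq$ with Frobenius $\tau g$ lies in $\cQ$, and $(\tau g)^2$ multiplies $\eta_j^{1/p}$ by $\zeta^{-2\psi_\fq(\eta_j)m/p}$. By the Chebotarev theorem, $(\psi_\fq(\eta_j))_j$ takes every value modulo $p$.
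\end{proof}

Suppose that no prime above $p$ splits in $L$. By Lemma \ref{cnf}, $\mathcal L$ is $h_L/(hw_E)$ times a power of $2$. So Theorem \ref{tame} expresses the relative class number $h_L/h$ modulo $m$ in terms of a $p$-adic regulator of $k$ and power residue symbols of relative units.

\subsection{The Ankeny--Artin--Chowla congruence}
Let $p=3$, and let $k$ be any number field in which $3$ is unramified. Then $m=3$ and $\cO_L/\sqrt{-3}=\cO/3$. We take $\sqrt{-3}=\zeta-\zeta^{-1}$ and choose the $\sigma_j$ with $\sigma_j\zeta=e^{2\pi i/3}$. Let $g$ be the number of primes of $k$ above $3$. We define homomorphisms $\lambda^+:\cO_3^\times\to\cO/3$ and $\lambda^-:E\to\cO/3$ by
$$\lambda^+(x)=\frac{\log x}{3},\qquad\lambda^-(\eta)=\frac{\eta^2-1}{2\sqrt{-3}}.$$

\begin{theorem}\label{aac}
Let $z_1,\dots,z_{r_2}\in\cO/3$ have trace $0$, and let $z_0\in\cO/3$ have trace $1$. Then in $\F_3$
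\begin{multline*}
(-1)^g\,\frac hw\,\det(\lambda^+u_1,\dots,\lambda^+u_r,z_1,\dots,z_{r_2},z_0)\\
\doteq\frac{3L^*(0,\chi)}{R_E}\,\det\bigl(\Tr(z_i\,\lambda^-\eta_j)\bigr).
\end{multline*}
\end{theorem}

\begin{proof}
Lift $z_i$ to an element $\tilde z_i\in\cO_3$ of trace $0$, and apply Theorem \ref{main} to $x_i=\exp(3\tilde z_i)$. All the logarithms have trace $0$, so $1/n$ may be replaced by a lift of $z_0$ of trace $1$. We have $3^n\mathcal E\equiv(-1)^g\pmod3$ and $a=1$, and $\chi(\fp)=0$ for $\fp\mid3$.

It remains to recall the classical formula $[x,\eta]\doteq\Tr(\lambda^+(x)\lambda^-(\eta))$. It follows from the identity
$$(1-s,1-t)=(1-s,1-st)\,(1-st,1-t)\,(1-st,t)$$
for cubic Hilbert symbols, applied with $3\mid s$ and $\sqrt{-3}\mid t$ (compare \cite[Exercise 2.13]{CF}). Indeed, the cube root of $1-st$ generates an unramified extension, whose Frobenius is read off from the trace of $st/\sqrt{-3}^{\,3}$. So the first two factors are trivial and the last one gives the formula.
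\end{proof}

\begin{remark}
For quadratic $k$, Theorem \ref{aac} is the classical congruence modulo $3$ between the class numbers of $\Q(\sqrt d)$ and $\Q(\sqrt{-3d})$ (see \cite{AAC}). The following cases, with $k=\Q(z_1)$ and $z_0=1/2$, illustrate that the sign does not depend on the field. Both sides equal $-1$ in each of them.
$$\begin{array}{c|c|c|c|c|c}
z_1&g&\frac hw\det(z_1,z_0)&\eta_1&3L^*(0,\chi)/R_E&\lambda^-\eta_1\\\hline
\sqrt{-1}&1&-1/8&2+\sqrt3&1/2&\sqrt{-1}\\
\sqrt{-2}&2&-1/4&\sqrt{-2}+\sqrt{-3}&1&\sqrt{-2}\\
\sqrt{-7}&1&-1/2&(5+\sqrt{21})/2&1/2&\sqrt{-7}
\end{array}$$
\end{remark}

\end{document}
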